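# Nearly Single-Exponential Algorithms and Hardness for Euclidean $k$-Center in Any Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a deterministic $(3/2+\epsilon)$-approximation algorithm for $k$-Center clustering of $n$ points in $\mathbb R^d$. For every fixed $\epsilon>0$ and arbitrary $d$ it runs in time $2^{O(k\log\log k)}nd$. To our knowledge, the best previous dependence on $k$ in unrestricted dimension was $2^{O(k\log k)}$ for every constant ratio below $2$. With $k+o(k)$ centers our ratio improves to $\sqrt2+\epsilon$. We also show that under the Exponential Time Hypothesis no $1.8$-approximation runs in time $2^{o(k)}(nd)^{O(1)}$. For all ratios in $(1.5,1.8]$ this determines the exponent of the running time up to a factor of $O(\log\log k)$.

## 1 Introduction

### 1.1 $k$-Center clustering

The $k$-Center problem asks to cover a data set by $k$ equal balls that are as small as possible. Formally, given a set $P\subset\mathbb R^d$ of $n$ points and an integer $k$, we look for $c_1,\dots,c_k\in\mathbb R^d$ that minimize
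$$\max_{x\in P}\min_i\|x-c_i\|,$$
where $\|\cdot\|$ is the Euclidean norm. We denote the minimum by $\mathrm{OPT}$.

Farthest-first traversal gives a $2$-approximation in time $O(ndk)$ [G85]. Approximation within $1.82$ is NP-hard even in the plane [FG88].

### 1.2 Parameterized approximation

We consider running times of the form $f(k)\cdot(nd)^{O(1)}$, where $f$ may depend on the approximation ratio but not on the dimension. The quantity of interest is the growth of $f$.

We count arithmetic operations and square roots at unit cost. Logarithms are binary unless written $\ln$. Our lower bound assumes the Exponential Time Hypothesis (ETH) [IPZ01].

### 1.3 Our results and previous work

Bădoiu, Har-Peled and Indyk [BHI02] gave a $(1+\epsilon)$-approximation in time $2^{O(k\log k/\epsilon^2)}nd$. Bădoiu and Clarkson [BC03] reduced the exponent to $O(k\log k/\epsilon)$.

Faster schemes exist in fixed dimension [AP02, BFM21]. Conditional lower bounds for exact algorithms and approximation schemes in that setting appear in [CS22, BBC+26]. The exponents of the faster schemes contain the factor $k^{1-1/d}\log k$, so they give no improvement once $d\ge\log k$.

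This leaves the question of whether any constant ratio below $2$ can be achieved in unrestricted dimension with $f(k)=2^{o(k\log k)}$. We answer it affirmatively and give a nearly matching lower bound.

**Table 1.** Approximation and hardness of Euclidean $k$-Center in unrestricted dimension, for fixed $\epsilon$.

| Ratio | Centers | Time | Reference |
|---|---|---|---|
| $2$ | $k$ | $O(ndk)$ | [G85] |
| $1+\epsilon$ | $k$ | $2^{O(k\log k)}nd$ | [BHI02, BC03] |
| $3/2+\epsilon$ | $k$ | $2^{O(k\log\log k)}nd$ | Thm. 2.1 |
| $\sqrt2+\epsilon$ | $k+O(k/\log k)$ | $2^{O(k\log\log k)}nd$ | Thm. 2.7 |
| below $\sqrt{13}/2\approx1.803$ | $k$ | not $2^{o(k)}(nd)^{O(1)}$, under ETH | Thm. 3.2 |

We do not close the remaining $\log\log k$ gap. We also do not decide whether a ratio below $2$ is achievable in polynomial time.

### 1.4 Our techniques

The algorithm of [BHI02] repeatedly takes an uncovered point, guesses its optimal cluster, and improves the estimate of that cluster's center. There are $O(k)$ steps, and each guess costs $\log k$ bits. We keep this way of making progress, but most of our steps do not name a cluster.

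We maintain $O(k)$ *probes*. A probe is an input point $p$ together with an estimate of its optimal center $c(p)$. We do not know which probes share a cluster, and we group them only at the end, by dynamic programming over subsets.

An uncovered point $x$ defines a list of nearby probes. If none of them belongs to the cluster of $x$, we create a new probe. A packing lemma shows that this happens $O(1)$ times per cluster. If the list has polylogarithmic length and contains such a probe, guessing it costs $O(\log\log k)$ bits.

Long lists are handled differently. The ball of radius $\frac32\mathrm{OPT}$ around $(p+c(p))/2$ covers the whole cluster of $p$. Up to a small error, it also covers $x$ whenever $p$ is on the list of $x$, unless $x$ reveals an error in the estimate of $c(p)$. So if a long list reveals no error, many clusters could cover $x$ in addition to their own points. A random $1/\log k$ fraction of the probes then covers all such points. We can afford $O(\log k)$ bits per step for this fraction.

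The lower bound uses Feder and Greene's chain-and-junction reduction from Vertex Cover [FG88]. As in the graph-to-vector reductions of Yaroslavtsev and Vadapalli [YV18], each vertex receives its own coordinate. This lets all chains have constant length and keeps $k$ linear in the size of the graph.

## 2 Algorithms

### 2.1 Probe-based algorithm

**Theorem 2.1.** *For every $0<\epsilon\le1/2$ there is a deterministic $(3/2+\epsilon)$-approximation algorithm for Euclidean $k$-Center with running time $2^{C(\epsilon)\,k\log\log(4k)}\,nd$. Here $C(\epsilon)=2^{O(\log^2(1/\epsilon))}$ does not depend on $k$, $n$ or $d$.*

This section describes the algorithm and proves that it is correct. One sampling lemma and the running time analysis are deferred to Section 4.

Assume for now that $\mathrm{OPT}\le1$. For the analysis, fix a partition of $P$ into at most $k$ *clusters*, each contained in a unit ball. Write $c(x)$ for the center of the cluster of $x$.

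Let $\gamma\le1/25$ be the reciprocal of an integer, and set
$$V=4/\gamma^2,\qquad \nu=\lceil\log_8(4/\gamma)\rceil,\qquad L=4(V+1)^\nu/\gamma+2,\qquad T=kL,$$
$$\lambda=\log(4k),\qquad D=5000/\gamma^2,\qquad M=D+\big\lceil\lambda\big((D+1)\ln(T+1)+\ln4\big)\big\rceil .$$
For fixed $\gamma$ we have $T=O(k)$ and $M=O(\lambda^2)$. The target radius is $R=3/2+2\gamma$.

**Definition 2.1 (Probe).** A *probe* is a triple $(p,a,m)$ with a *base* $p\in P$, a number $a\in\{\gamma,2\gamma,\dots,1\}$, and an *estimate* $m\in\mathbb R^d$ such that $\|m-p\|^2\le a$. With a probe we associate
$$\sigma=\sqrt{a-\|m-p\|^2},\qquad q=\frac{p+m}{2},\qquad F(x)=\|x-q\|^2+\frac{\sigma^2}{4}.$$
The probe belongs to the cluster of its base. Writing $c=c(p)$, we call it *valid* if
$$a-\gamma\le\|c-p\|^2\le a\qquad\text{and}\qquad\langle c-m,\,m-p\rangle\ge0 .$$
Its *target* is $h=(p+c)/2$. The algorithm does not know the target.

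**Definition 2.2 (Update).** To *update* a probe in a direction $v\ne0$, replace $m$ by the point closest to $p$ in
$$K=\Big\{y:\ \langle y-m,m-p\rangle\ge0,\ \ \langle y-m,v\rangle\ge\tfrac{\gamma}{2}\|v\|\Big\}.$$
The update is *correct* if $\langle c(p)-m,v\rangle\ge\frac\gamma2\|v\|$.

This projection onto two halfspaces is the step of Haugazeau's method [H68]. It takes $O(d)$ time.

**Lemma 2.2.** *A valid probe satisfies $\|c(p)-m\|\le\sigma$. It remains valid after a correct update, and it admits at most $V$ successive correct updates.*

*Proof.* Let $c=c(p)$. Validity gives
$$a\ge\|c-p\|^2\ge\|c-m\|^2+\|m-p\|^2,$$
which proves the first claim.

If an update is correct, then $c\in K$. The new estimate $m'$ is the projection of $p$ onto the convex set $K$. Hence $\langle c-m',m'-p\rangle\ge0$ and $\|m'-p\|^2\le\|c-p\|^2\le a$. Since $m'\in K$,
$$\|m'-p\|^2\ge\|m'-m\|^2+\|m-p\|^2\ge\gamma^2/4+\|m-p\|^2 .$$
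The left side never exceeds $1$, so there are at most $4/\gamma^2$ such updates. ∎

A *state* is an ordered list of probes, each labeled *free* or *pinned*. A point $x\in P$ is *served* if at least one of the following holds:

- some free probe has $\|x-m\|^2+\sigma^2\le1+3\gamma$;
- some pinned probe has $\|x-q\|\le R$.

A free probe is a *candidate* for $x$ if $F(x)\le9/4+\gamma$. The *short list* of $x$ consists of its first $M$ candidates, or all of them if there are fewer.

---

**Algorithm 1: Probe-based $k$-Center.** Starting from the empty state, explore the following search tree.

If some point is unserved, let $x$ be the first such point and branch over all of these moves:

1. Create a free probe $(x,a,x)$, for any value of $a$.
2. Update a probe on the short list of $x$, in direction $x-p$ or $q-x$.
3. Create a pinned probe $(x,a,x)$, for any value of $a$, and delete any set of at most $L$ free probes.
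4. Update any pinned probe in direction $x-q$.

Abandon a branch if an update is undefined or does not yield a probe. Also abandon it if it creates more than $T$ probes, creates more than $2T/\lambda$ pinned probes, or updates one probe more than $V$ times.

If all points are served, let $s$ be the number of pinned probes. Use Lemma 4.1 to try to partition the free probes into at most $k-s$ groups. Each group must come with a point $z$ such that $\|z-m\|\le\sigma+\gamma$ for all of its probes. On success, output these points $z$ together with the points $q$ of the pinned probes.

---

We first identify situations in which a correct update is available.

**Lemma 2.3.** *Let $x$ be unserved, and consider a valid probe of the current state.*

1. *If the probe is pinned and $\|x-h\|^2\le9/4+4\gamma$, then the update in direction $x-q$ is correct.*
2. *If the probe is free and belongs to the cluster of $x$, then the update in direction $x-p$ is correct.*
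3. *If the probe is a candidate for $x$ and $\|x-h\|^2>9/4+2\gamma$, then the update in direction $q-x$ is correct.*

*Proof.* Let $c=c(p)$, and note that $c-m=2(h-q)$.

**Part 1.** We have $\|x-h\|\le3/2+4\gamma/3$. Since $x$ is unserved, $\|x-q\|>3/2+2\gamma$. For the unit vector $v$ in direction $x-q$ this gives
$$\langle c-m,v\rangle=2\big(\|x-q\|-\langle x-h,v\rangle\big)>4\gamma/3 .$$

**Part 2.** Using $\|x-c\|\le1$ and $\|p-c\|^2\ge a-\gamma$,
$$\begin{aligned}
2\langle c-m,x-p\rangle&=\|x-m\|^2-\|p-m\|^2+\|p-c\|^2-\|x-c\|^2\\
&\ge\|x-m\|^2+\sigma^2-\gamma-1\\
&>2\gamma .
\end{aligned}$$
The last step holds because $x$ is unserved. In particular $x\neq p$, and the claim follows from $\|x-p\|\le2$.

**Part 3.** By Lemma 2.2,
$$\|x-h\|^2=\|x-q\|^2+\langle c-m,q-x\rangle+\tfrac14\|c-m\|^2\le F(x)+\langle c-m,q-x\rangle .$$
Hence $\langle c-m,q-x\rangle>\gamma$. The claim follows from $\|q-x\|\le\sqrt{F(x)}<2$. ∎

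The next lemma bounds the number of probes in one cluster. When all $g_{ij}$ vanish, it reduces to the classical fact that only boundedly many vectors in a unit ball can have pairwise inner products below a negative constant [R55]. The vectors $g_{ij}$ account for the movement of the estimates.

**Lemma 2.4.** *Let $x_1,\dots,x_N$ have norm at most $1$. Suppose that vectors $g_{ij}$, defined for $i<j$, satisfy*
$$\langle x_j,\,2x_i+g_{ij}\rangle+\|g_{ij}\|^2<-\gamma .\tag{1}$$
*Suppose also that for each $i$ the sequence $g_{i,i+1},\dots,g_{iN}$ changes value at most $V$ times. Then $N\le L$.*

*Proof.* Let $W=V+1$. For an interval $I$ of indices put $S_I=\sum_{i\in I}x_i$. Consider the statement
$$(\mathrm A_\ell):\qquad\|S_I\|^2\le8^{-\ell}|I|^2+W^\ell|I|\quad\text{for every interval }I .$$
The triangle inequality gives $(\mathrm A_0)$. Assume $(\mathrm A_\ell)$, and let $I$ have length $t$. By (1),
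$$\|S_I\|^2\le t-\gamma\binom t2+\sum_{i\in I}\ \sum_{j\in I,\ j>i}\big(-\langle x_j,g_{ij}\rangle-\|g_{ij}\|^2\big).$$

For fixed $i$, split the range of $j$ into at most $W$ nonempty intervals on which $g_{ij}$ is constant. An interval $J$ on which it equals $g$ contributes
$$-\langle S_J,g\rangle-|J|\,\|g\|^2\le\frac{\|S_J\|^2}{4|J|}\le\frac{8^{-\ell}|J|+W^\ell}{4}.$$
Summing over $J$ and $i$,
$$\|S_I\|^2\le t-\gamma\binom t2+\frac{8^{-\ell}}4\binom t2+\frac{W^{\ell+1}t}{4}\le8^{-(\ell+1)}t^2+W^{\ell+1}t-\gamma\binom t2 .\tag{2}$$
This implies $(\mathrm A_{\ell+1})$, so (2) holds for every $\ell\ge0$.

Apply (2) to all $N$ indices with $\ell+1=\nu$. Since $8^{-\nu}\le\gamma/4$,
$$0\le\gamma N^2/4+W^\nu N-\gamma N(N-1)/2 .$$
Hence $N\le4W^\nu/\gamma+2=L$. ∎

We also need a random sample to hit every heavy ball after a slight enlargement, even when the points depend on earlier coin tosses. The proof is in Section 4.1.

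**Lemma 2.5.** *Fix $r>0$ with $r^2\le5/2$. A process produces at most $T$ points $h_1,h_2,\ldots\in\mathbb R^d$. Once a point is produced, it is marked with probability $1/\lambda$ by a fresh coin. Whether $h_t$ is produced, and its value, are determined by the first $t-1$ coins.*

*With probability at least $3/4$ the following holds for all $x\in\mathbb R^d$ and all $t$. If at least $M$ indices $i\le t$ satisfy $\|h_i-x\|^2\le r^2$, then some marked $h_i$ with $i\le t$ satisfies $\|h_i-x\|^2\le r^2+2\gamma$.*

These lemmas give the approximation guarantee.

**Theorem 2.6.** *Any output of Algorithm 1 consists of at most $k$ centers that cover $P$ within radius $R$. If $\mathrm{OPT}\le1$, the algorithm produces an output.*

*Proof.* A point served by a pinned probe is within distance $R$ of an output center. Suppose that $x$ is served by a free probe, and let $z$ be the point of its group. Then
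$$\|x-z\|\le\|x-m\|+\sigma+\gamma\le\sqrt{2+6\gamma}+\gamma\le R .\tag{3}$$
This proves the first claim.

For the second claim we describe a random run that knows the clusters. We show that with positive probability it is a successful branch of the search. Given the first unserved point $x$, the run applies the first rule that is applicable.

- **(a)** If a pinned probe has $\|x-h\|^2\le9/4+4\gamma$, update it in direction $x-q$.
- **(b)** If no candidate for $x$ belongs to the cluster of $x$, create a probe $(x,a,x)$, choosing $a$ so that the probe is valid. With probability $1/\lambda$, pin it and delete all free probes of its cluster. Otherwise leave it free.
- **(c)** If the short list contains a probe of the cluster of $x$, update it in direction $x-p$.
- **(d)** If the short list contains a probe with $\|x-h\|^2>9/4+2\gamma$, update it in direction $q-x$.
- **(e)** Otherwise stop and fail.

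Ties are broken in a fixed way. By Lemma 2.3 all updates are correct. By Lemma 2.2 all probes remain valid, and each is updated at most $V$ times.

**Number of probes.** If the cluster of $x$ has a pinned probe, then its target satisfies
$$\|x-h\|\le\|x-c(x)\|+\tfrac12\|c(x)-p\|\le\tfrac32 ,$$
so rule (a) applies. Thus no probe is created in a cluster that already has a pinned probe. In particular, when a probe is created, all earlier probes of its cluster are still present and free.

Fix a cluster and move its center to the origin. Let $x_1,\dots,x_N$ be the bases of the probes created in it, in order. For $i<j$, let $g=g_{ij}$ be the value of $m-p$ for the $i$-th probe when the $j$-th is created. Validity gives $\langle x_i,g\rangle\le-\|g\|^2$. At that moment the $i$-th probe therefore satisfies
$$\begin{aligned}
F(x_j)&=\|x_j-x_i-g/2\|^2+\frac{a-\|g\|^2}{4}\\
&=\|x_j\|^2+\|x_i\|^2+\frac a4-\langle x_j,2x_i+g\rangle+\langle x_i,g\rangle\\
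&\le\frac94-\langle x_j,2x_i+g\rangle-\|g\|^2 .
\end{aligned}$$
It is not a candidate for $x_j$, so $F(x_j)>9/4+\gamma$, and (1) follows. Lemma 2.4 gives $N\le L$.

Hence, for every outcome of the coins, the run creates at most $T$ probes, deletes at most $L$ at a time, and terminates.

**Absence of failure.** Apply Lemma 2.5 with $r^2=9/4+2\gamma$ to the targets of the probes in order of creation. A target is marked when its probe is pinned.

The expected number of pinned probes is at most $T/\lambda$. By Markov's inequality, with probability at least $1/4$ the conclusion of Lemma 2.5 holds and there are at most $2T/\lambda$ pinned probes. Fix such an outcome.

Suppose that the run reaches rule (e). Since (b) and (c) do not apply, some candidate is missing from the short list. So the list contains exactly $M$ probes. Since (d) does not apply, all their targets satisfy $\|x-h\|^2\le r^2$. Lemma 2.5 then gives a pinned probe with $\|x-h\|^2\le9/4+4\gamma$. Pinned probes are never deleted, so (a) applies, a contradiction.

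**Final grouping.** The run is therefore a branch of Algorithm 1, and it ends with every point served. Its $s$ pinned probes belong to $s$ distinct clusters, none of which has a free probe.

Grouping the free probes by cluster thus gives at most $k-s$ groups. By Lemma 2.2, the balls $B(m,\sigma)$ of each group share a point, namely the cluster center. Lemma 4.1 now guarantees that the grouping step succeeds. ∎

### 2.2 Approximation with $k+o(k)$ centers

**Theorem 2.7.** *For every fixed $0<\epsilon\le1/2$, one can find $k+O(k/\log(4k))$ centers that cover $P$ within radius $(\sqrt2+\epsilon)\mathrm{OPT}$. The algorithm is deterministic and has the running time of Theorem 2.1.*

*Proof.* Modify Algorithm 1 as follows.

- All probes are free, and only moves 1 and 2 are used.
- Move 1 also chooses whether to *mark* the new probe. At most $2T/\lambda$ probes may be marked.
- A probe is a candidate for $x$ if $\|x-p\|^2\le2+\gamma$.
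- A point is also served if it lies within distance $\sqrt{2+3\gamma}$ of a marked base.

The output consists of at most $k$ group points and all marked bases. By (3), it covers $P$ within radius $\sqrt{2+6\gamma}+\gamma\le\sqrt2+4\gamma$.

Assume $\mathrm{OPT}\le1$ and consider the following run. If no candidate for the unserved point $x$ belongs to its cluster, create a valid probe at $x$ and mark it with probability $1/\lambda$. Otherwise apply rule (c) if possible, and fail if not. Updates are correct by Part 2 of Lemma 2.3.

With a cluster's center at the origin, any two bases in that cluster satisfy $\|x_i-x_j\|^2>2+\gamma$. Hence $2\langle x_i,x_j\rangle<-\gamma$. Lemma 2.4 with $g_{ij}=0$ bounds their number by $L$.

Apply Lemma 2.5 to the bases with $r^2=2+\gamma$. As before, fix an outcome in which its conclusion holds and at most $2T/\lambda$ probes are marked.

If the run failed at $x$, then $x$ would have at least $M$ candidates. It would then be served by a marked base, a contradiction. So the run serves every point, and the grouping step succeeds as in Theorem 2.6.

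The number of extra centers is at most $2kL/\lambda$. The running time and the removal of the assumption $\mathrm{OPT}\le1$ are treated in Section 4.2. ∎

## 3 Hardness of $k$-Center

**Conjecture 3.1 (ETH).** *There is a $\delta>0$ such that 3-SAT on $N$ variables cannot be solved in time $O(2^{\delta N})$.*

We use the following consequence of ETH: Vertex Cover on $N$-vertex graphs of maximum degree $3$ has no $2^{o(N)}$-time algorithm [IPZ01, JS99].

**Theorem 3.2.** *Under Conjecture 3.1, for no constant $\alpha<\sqrt{13}/2$ does Euclidean $k$-Center have an $\alpha$-approximation with running time $2^{o(k)}(nd)^{O(1)}$.*

*Proof.* Let $G$ be a simple graph of maximum degree $3$ with $N$ vertices and edge set $E$. We want to decide whether it has a vertex cover of size at most $\kappa$, where $\kappa\le N$.

**Construction.** Work in $\mathbb R^{3N}$. Give each vertex $u$ a unit vector $e_u$ and a plane $\Pi_u$, all mutually orthogonal. Assign to the edges at $u$ unit vectors in $\Pi_u$ with pairwise angles of $120^\circ$. Set
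$$b=3+\sqrt2,\qquad \tau=\sqrt{4-2b^2/10^4}>1.999,\qquad B=2+50\sqrt2\,\tau .$$

Consider an edge $uv$. Let $f\in\Pi_u$ and $f'\in\Pi_v$ be its vectors, and let $w=(e_v-e_u)/\sqrt2$. Create a *chain* of $105$ points:
$$y_0=Be_u+f,\qquad y_1=Be_u+3f,\qquad y_{103}=Be_v+3f',\qquad y_{104}=Be_v+f',$$
$$y_{2+j}=Be_u+(\sqrt2+j\tau)\,w+b\Big(f+\frac{j}{100}(f'-f)\Big)\qquad(0\le j\le100).$$

The choice of $B$ gives $y_{102}=Be_v-\sqrt2\,w+bf'$, so the construction is symmetric in $u$ and $v$. Consecutive points of a chain are at distance $2$ and therefore lie in a unit ball. The endpoints of the chains at $u$ form the *junction* of $u$. They lie in the unit ball around $Be_u$.

**Distances.** We claim that two distinct points are at distance at least $\sqrt{13}$ unless they are consecutive in a chain or share a junction.

*Points $y_i,y_j$ of one chain, with $j\ge i+2$.* If they are separated by at least two of the $100$ middle steps, their $w$-coordinates differ by at least $2\tau>\sqrt{13}$. Up to symmetry, the remaining pairs are $(0,2)$, $(0,3)$ and $(1,3)$. The first has squared distance $(2+\sqrt2)^2+2>13$. For the other two, the $w$-coordinates differ by $\sqrt2+\tau>3.41$, and the $f$-coordinates differ by at least $\sqrt2-b/100>1.37$. Their squared distance therefore exceeds $13$.

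*Chains of edges $uv$ and $uv'$.* Index both chains starting from $u$. On the span of the vertex vectors, the two points project to $Be_u+tw$ and $Be_u+t'w'$, where $t,t'\ge0$ and $\langle w,w'\rangle=1/2$. These projections have squared distance
$$t^2+t'^2-tt'\ge\tfrac34\max(t,t')^2 .$$
If either index is at least $4$, then $\max(t,t')\ge\sqrt2+2\tau>5$, which suffices.

Otherwise project onto $\Pi_u$. The projections form an angle of $120^\circ$. Their lengths $\beta,\beta'$ equal $1$ for index $0$ and are at least $3$ for indices $1,2,3$. Unless both indices are $0$, their squared distance is $\beta^2+\beta'^2+\beta\beta'\ge13$.

*Chains of disjoint edges.* The projections onto the span of the vertex vectors are orthogonal, and each has norm at least $B/\sqrt2$. The distance is thus at least $B>\sqrt{13}$.

**Counting.** Let $k=\kappa+52|E|=O(N)$.

If $G$ has a vertex cover of size at most $\kappa$, cover the corresponding junctions. At most $104$ consecutive points remain in each chain, and $52$ unit balls cover them. So $\mathrm{OPT}\le1$.

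Conversely, suppose that $k$ balls of radius less than $\sqrt{13}/2$ cover all points. By the claim, the points in each ball lie within one junction or within one consecutive pair. Assign each ball to such a junction or pair, and let $U$ be the set of vertices whose junctions are used.

Every chain needs at least $52$ pairs for its $103$ interior points. It needs at least $53$ if neither end of its edge is in $U$. Adding to $U$ one end of each such edge gives a vertex cover of size at most $k-52|E|=\kappa$.

An $\alpha$-approximation therefore decides the Vertex Cover instance. Since $k,n,d=O(N)$, the stated running time would contradict ETH. Rounding the coordinates to $O(\log N)$ bits changes $\mathrm{OPT}$ by $o(1)$, so the result also holds for rational inputs. ∎

## 4 Implementation details and performance analysis

### 4.1 Sampling from an adaptive sequence

Lemma 2.5 is an $\epsilon$-net statement in the sense of Haussler and Welzl [HW87], with a margin in place of a bound on the dimension. We combine Novikoff's perceptron bound [N62] with the description of a classifier by its mistake times [BPS09]. The latter was applied to adversarial sampling in [ABD+21].

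*Proof of Lemma 2.5.* Fix an outcome of the process and a point $x$. Call an index $t$ *near* if $\|h_t-x\|^2\le r^2$, and *far* if $\|h_t-x\|^2>r^2+2\gamma$. We may assume that a near index exists, and we let $t_0$ be the first.

Call $t\ge t_0$ *eligible* if $\|h_t-h_{t_0}\|\le4$. Every near index is eligible, because $2r<4$. For eligible $t$ define
$$\phi_t=\big(h_t-h_{t_0},\ \|h_t-h_{t_0}\|^2,\ 1\big),\qquad \omega=\big(2(x-h_{t_0}),\ -1,\ r^2+\gamma-\|x-h_{t_0}\|^2\big).$$
Then $\|\phi_t\|^2\le273$, $\|\omega\|^2\le18$, and
$$\langle\omega,\phi_t\rangle=r^2+\gamma-\|h_t-x\|^2 .$$
This inner product is at least $\gamma$ for near indices and less than $-\gamma$ for far ones.

**The perceptron.** Process the eligible indices in order, starting with $u=0$. *Accept* $t$ if $\langle u,\phi_t\rangle>0$, and reject it otherwise. There are two kinds of *mistake*:

- rejecting a near index, after which we add $\phi_t$ to $u$;
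- accepting a far index, after which we subtract $\phi_t$ from $u$.

Each mistake raises $\langle u,\omega\rangle$ by at least $\gamma$ and raises $\|u\|^2$ by at most $273$. By Cauchy–Schwarz, there are at most $273\cdot18/\gamma^2\le D$ mistakes.

**Scripts.** A *script* consists of an index $t_0$ and a set of at most $D$ indices declared to be mistakes. There are at most $(T+1)^{D+1}$ scripts.

Given a script, we can run the perceptron without knowing $x$. At an eligible declared mistake, subtract $\phi_t$ if $t$ is accepted and add it otherwise. Say that the script *selects* $t$ if $t$ is eligible, accepted, and not a declared mistake.

For a fixed script, whether $t$ is selected is determined before the $t$-th coin is tossed. Consider the event that the script selects at least $M-D$ indices and the first $M-D$ of them are all unmarked. Its probability is at most
$$(1-1/\lambda)^{M-D}\le\tfrac14(T+1)^{-(D+1)} .$$
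By a union bound, with probability at least $3/4$ this event occurs for no script.

Suppose that it occurs for no script, and that at least $M$ indices up to time $t$ are near for some $x$. Take the script of the actual perceptron run for $x$. It selects at least $M-D$ indices up to time $t$, so one of the indices selected by then is marked. It never selects a far index. The marked point therefore satisfies $\|h_i-x\|^2\le r^2+2\gamma$. ∎

### 4.2 Grouping and search

**Lemma 4.1.** *There is a procedure with the following guarantee. Its input is an integer $\ell$ and at most $T$ closed balls $B(m_i,\sigma_i)$ with $\sigma_i\le1$. It either reports failure or partitions the balls into at most $\ell$ groups, each with a point $z$ such that $\|z-m_i\|\le\sigma_i+\gamma$ throughout the group.*

*It succeeds whenever the balls can be partitioned into at most $\ell$ groups with nonempty intersections. Its running time is $3^T\,\mathrm{poly}(T,1/\gamma)\,d$.*

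*Proof.* Test each nonempty subfamily as follows. Start with $z$ at the center of one of its balls. While $z$ is at distance more than $\gamma$ from some ball of the subfamily, project $z$ onto that ball. *Approve* the subfamily if this process stops within $1/\gamma^2$ projections.

Suppose that the balls of the subfamily share a point $c$. Initially $\|z-c\|^2\le1$, and each projection lowers this quantity by more than $\gamma^2$. So the subfamily is approved.

Dynamic programming over subsets now finds a partition into the fewest approved subfamilies in time $3^T\mathrm{poly}(T)$. ∎

We can now complete the analysis.

*Proof of Theorem 2.1.* Let $1/\gamma=\max(25,\lceil6/\epsilon\rceil)$.

**Guessing the radius.** The algorithm of [G85] gives a value $r_0\in[\mathrm{OPT},2\,\mathrm{OPT}]$. If $r_0=0$, its solution is optimal. Otherwise one of the values $r_0(1+\gamma)^{-j}$ with $0\le j\le1/\gamma$ lies in $[\mathrm{OPT},(1+\gamma)\mathrm{OPT}]$.

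For each of these values, rescale it to $1$ and run Algorithm 1. Return the best solution found. By Theorem 2.6, its radius is at most
$$(3/2+2\gamma)(1+\gamma)\,\mathrm{OPT}\le(3/2+\epsilon)\,\mathrm{OPT}.$$

**Size of the search tree.** A branch makes at most $H=T(V+1)$ moves. Moves 1 and 2 together offer at most $2M+1/\gamma$ choices.

Moves 3 and 4 together offer at most $(T+1)^{L+1}/\gamma$ choices. Each of them creates or updates a pinned probe, so a branch makes at most $2H/\lambda$ such moves. The number of nodes is therefore at most
$$(H+1)\,2^H\,(2M+1/\gamma)^H\,\big((T+1)^{L+1}/\gamma\big)^{2H/\lambda}.$$

We have
$$H=kL(V+1),\qquad \log(T+1)\le\lambda+\log L,\qquad M=O\big(\gamma^{-2}\lambda(\lambda+\log L)\big).$$
So the logarithm of the number of nodes is at most $L^{O(1)}k\log\lambda$.

**Work per node.** Finding an unserved point and its short list takes $O(ndT)$ time. Applying a move takes $O(dT)$ time. The grouping step takes $3^T\mathrm{poly}(T,1/\gamma)\,d$ time.

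Since $L=2^{O(\log^2(1/\gamma))}$ and $\lambda=\log(4k)$, the total running time is as stated.

The same count applies to the algorithm of Theorem 2.7. There, moves 3 and 4 are absent and move 1 has twice as many choices. Its radius is at most $(\sqrt2+4\gamma)(1+\gamma)\mathrm{OPT}\le(\sqrt2+\epsilon)\mathrm{OPT}$. ∎

## 5 Conclusions

For every fixed ratio strictly between $3/2$ and $\sqrt{13}/2$, Euclidean $k$-Center in unrestricted dimension can be approximated in time $2^{O(k\log\log k)}nd$. Under ETH the exponent cannot be reduced to $o(k)$.

Two questions remain. The first is whether the factor $\log\log k$, which comes from choosing an entry of the short list, can be removed. The second is how small the ratio can be made with an exponent of $o(k\log k)$. Theorem 2.7 reaches $\sqrt2+\epsilon$ with $o(k)$ additional centers, and we do not know whether they are necessary.
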